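# Optimal Information Acquisition Beyond Normal Signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision-maker repeatedly chooses which of several correlated information sources to observe. Liang, Mu and Syrgkanis showed that with normal signals the optimal choice is generically myopic after finitely many periods, and conjectured that normality is not needed. We characterize long-run optimal behavior for general smooth signals and priors, and settle the conjecture. Optimal choices asymptotically follow an index, equal to the myopic value of a source times an explicit option premium. If every observation strictly lowers the value of its own source, the optimal strategy is generically myopic from some period on. If some observation can raise that value, the optimal strategy is generically non-myopic in a positive fraction of all periods. For symmetric additive noise, the dividing line is log-concavity. The conjecture thus holds for symmetric, strongly log-concave noise, and fails for Student noise and for arbitrarily small asymmetric perturbations of the normal.

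**JEL codes:** C44, D81, D83

## 1 Introduction

A Bayesian decision-maker (DM) wants to learn a payoff-relevant state and can consult one of several information sources each period. The sources report on correlated unknowns, so the value of each depends on what has been learned from the others. The *myopic* rule consults the source that most improves the current decision. When does a forward-looking DM behave in this way, and what does she do otherwise?

Liang, Mu and Syrgkanis (2018), henceforth LMS, answer the first question for jointly normal signals: generically, the optimal strategy is myopic after finitely many periods. They trace this to a de-correlation of the sources as data accumulate. Since de-correlation does not require normality, they conjecture that for general signals, and for decision problems such as prediction, the optimal rule is almost surely eventually myopic (see their Section 4.3).

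We answer both questions for smooth signal families, continuous or discrete, and any smooth correlated prior. The answer depends on one statistic $\xi_i$ of a single signal from source $i$, which we call its *value shock*. After $n_i$ visits to the source, one more observation changes the source's marginal value by approximately the fraction $\xi_i/n_i$. The shock always has mean $-2$, and for normal signals it is constant.

Theorem 1 shows that an optimal DM asymptotically chooses the source with the largest index

$$
(\text{myopic value of source } i)\times\Big(1+\frac{b_i}{n_i}\Big),\qquad b_i=\sum_{r\ge1}\frac{\delta^r}{r}\,\mathbb E\big[(\xi_{i,1}+\dots+\xi_{i,r})^+\big].
$$

Here $\delta$ is the discount factor and the $\xi_{i,s}$ are independent copies of the shock. Theorem 2 shows that if all shocks are bounded above by a negative number, optimal choices are *exactly* myopic after finitely many periods. Theorem 3 shows that if some shock can be positive, non-myopic choices have positive long-run frequency. The last two results hold for generic payoff weights.

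Why can myopia fail when beliefs are asymptotically normal? The sources do de-correlate, as LMS anticipated. But outside the normal model, a signal also tells the DM how much there is left to learn, and a surprising signal can make its source more valuable. She can then return to that source at once, while after an ordinary signal she can move on. This option has relative value of order $1/n_i$. The gaps between the myopic values of the sources shrink at the same rate, so the option never stops affecting her choices.

Our work builds most directly on LMS, from whom we adapt two proof ideas: deviations that reorder observations, and a Borel–Cantelli bound on three-way ties. It also uses the theory of bandits with random-walk rewards (Weber, 1992; Kaspi and Mandelbaum, 1995). Section 6 discusses these and other connections.

## 2 Preliminaries

### 2.1 Model

There are $K\ge2$ sources and an unknown vector $\theta\in\Theta_1\times\dots\times\Theta_K$, where each $\Theta_i$ is an open interval. The prior density is $\pi$. A visit to source $i$ yields a signal with density $p_i(x\mid\theta_i)>0$ relative to some $\sigma$-finite measure. Signals are independent given $\theta$. The payoff-relevant state is

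$$
\omega=w_1\theta_1+\dots+w_K\theta_K,\qquad w_i\neq0\text{ for all }i.
$$

In period $t=0,1,\dots$, the DM has a history $h_t$ of $t$ observations, of which $n_i(t)$ come from source $i$. She chooses a source $i_t$, sees its signal, and takes an action. Payoffs are not observed along the way.

Write $\mu_t=\mathbb E[\omega\mid h_t]$. Up to a term that she cannot influence, her best action at posterior mean $\mu$ earns $\Phi(\mu)$ in expectation. She maximizes $\mathbb E\sum_t\delta^t\Phi(\mu_{t+1})$, where $\delta\in(0,1)$. Equivalently, she acts once at a geometrically distributed final date.

**Assumption 1 (Smooth Payoffs).** $\Phi$ is infinitely differentiable, and $\Phi''$ is positive and bounded.

Prediction of $\omega$ under squared error corresponds to $\Phi(\mu)=\mu^2$. Binary choice with a logistic taste shock corresponds to $\Phi(\mu)=\log(1+e^\mu)$.

Let $\ell_i(x,\theta_i)=\log p_i(x\mid\theta_i)$, and let primes denote derivatives in $\theta_i$.

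**Assumption 2 (Regularity).**

(a) The prior density is positive and $C^3$, with finite fourth moments.

(b) Each $\ell_i$ is $C^4$ in $\theta_i$. For every compact interval $\Gamma\subset\Theta_i$, the envelope $G_i(x)=1+\max_{1\le r\le4}\sup_{\theta_i\in\Gamma}|\ell_i^{(r)}(x,\theta_i)|$ satisfies $\sup_{\theta_i\in\Gamma}\mathbb E_{\theta_i}\exp(G_i^\alpha)<\infty$ for some $\alpha>0$.

(c) For each $i$ there is a bounded statistic $\varphi_i$ such that $\psi_i(\theta_i)=\mathbb E_{\theta_i}\varphi_i(X)$ has a positive derivative everywhere.

A statement holds for *generic* $w$ if, given the other primitives, it fails only on a Lebesgue-null set of weights.

### 2.2 Interpretations

*Biased sources.* In LMS, source $i$ reports a linear combination of the payoff-relevant state and some persistent biases, plus noise. Taking $\theta_i$ to be that combination gives our model, and their non-redundancy assumption becomes $w_i\ne0$. Assumption 2 allows normal, logistic, Student and Gumbel noise, among others.

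*Polling.* A pollster estimates overall support $\sum_iw_i\theta_i$ from yes/no answers. Support rates $\theta_i\in(0,1)$ are correlated across groups.

*Counts and durations.* An insurer learns about correlated risks from Poisson counts or exponential waiting times, with means $\theta_i$.

## 3 (Eventual) Optimality of Index and Myopic Rules

### 3.1 Myopic Information Acquisition

The *marginal value* of source $i$ at history $h$ is

$$
m_i(h)=\mathbb E\big[\Phi(\mathbb E[\omega\mid h,X_i])\mid h\big]-\Phi(\mathbb E[\omega\mid h])\ \ge 0,
$$

where $X_i$ is a new signal from that source.

**Definition 1.** The choice in period $t$ is *myopic* if $i_t$ maximizes $m_i(h_t)$.

In the prediction problem, a myopic choice minimizes expected posterior variance. In general, the DM's objective can be normalized to

$$
(1-\delta)\sum_{t\ge0}\delta^t\,\mathbb E\big[\Phi(\mu_{t+1})-\Phi(\mu_0)\big]=\mathbb E\sum_{t\ge0}\delta^t m_{i_t}(h_t).\tag{1}
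$$

Let $Q_i(h)$ be the largest value of (1), starting from $h$, among strategies that begin with source $i$. It is at most a constant times $\operatorname{Var}(\omega\mid h)$. By standard dynamic programming, optimal strategies exist, and they almost surely choose a maximizer of $Q_i(h_t)$ in every period.

**Definition 2.** Let $I_i=\mathbb E_{\theta_i}[(\ell_i')^2]$ be the Fisher information and let $A_i=\mathbb E_{\theta_i}[\ell_i'''-\ell_i'\ell_i'']$. The *value shock* of source $i$ is

$$
\xi_i(x,\theta_i)=\frac{2\,\ell_i''(x,\theta_i)}{I_i}+\frac{A_i\,\ell_i'(x,\theta_i)}{I_i^2}.
$$

Its essential supremum over $x$ is denoted $\bar\xi_i(\theta_i)$. The *premium* of source $i$ is

$$
b_i(\theta_i)=\sum_{r\ge1}\frac{\delta^r}{r}\,\mathbb E_{\theta_i}[S_r^+],
$$

where $S_r$ is the sum of the shocks of $r$ independent signals. With $\hat\theta_i=\mathbb E[\theta_i\mid h]$ and $n_i\ge1$, the *index* of source $i$ is

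$$
\mathcal I_i(h)=m_i(h)\Big(1+\frac{b_i(\hat\theta_i)}{n_i}\Big).
$$

The shock has mean $-2$. The premium is zero exactly when $\bar\xi_i\le0$. Neither function depends on the prior, the weights, $\Phi$, or the other sources.

### 3.2 Main Results

We write $\tilde O(t^a)$ for a term bounded by $t^a$ times a power of $\log t$, with constants that may depend on the sample path. Let $\lambda_i$ be proportional to $|w_i|/\sqrt{I_i(\theta_i)}$, with $\sum_i\lambda_i=1$. Assumptions 1 and 2 are maintained throughout.

**Theorem 1 (Long-Run Index Rule).** *Under any optimal strategy, almost surely:*

*(a) $n_i(t)=\lambda_it+\tilde O(t^{1/2})$ for every $i$;*

*(b) $\mathcal I_{i_t}(h_t)\ge\big(1-\tilde O(t^{-3/2})\big)\max_k\mathcal I_k(h_t)$;*

*(c) for generic $w$ and every $\varepsilon>0$, the chosen source exactly maximizes the index in all but $O(T^{1/2+\varepsilon})$ of the first $T$ periods.*

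Part (a) gives the familiar Neyman shares. Parts (b) and (c) are much finer, since they identify which source is chosen in a given period. The error in (b) is of smaller order than the premium $b_i/n_i$.

When all shocks are uniformly negative, the exceptional periods in (c) eventually stop.

**Theorem 2 (Generic Eventual Myopia).** *For generic $w$ and any optimal strategy, almost surely on the event $\{\max_i\bar\xi_i(\theta_i)<0\}$, only finitely many choices are non-myopic.*

A single source with a possibly positive shock overturns this conclusion.

**Theorem 3 (Perpetual Non-Myopia).** *For generic $w$ and any optimal strategy, almost surely on the event $\{\max_i\bar\xi_i(\theta_i)>0\}$,*

$$
\liminf_{T\to\infty}\frac1T\,\#\{t<T:\text{the choice in period }t\text{ is non-myopic}\}>0 .
$$

If $\max_i\bar\xi_i\le0$, all premia vanish at the true state, and the proof of Theorem 1(c) bounds the number of non-myopic choices by $O(T^{1/2+\varepsilon})$. Hence, generically, **optimal choices are myopic with frequency one if and only if no shock can be positive.**

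## 4 Discussion

### 4.1 Intuition for Theorems 1–3

Consider prediction with yes/no signals and independent Beta priors. If the belief about $\theta_i$ is $\mathrm{Beta}(a,n-a)$, then

$$
m_i=w_i^2\,\frac{a(n-a)}{n^2(n+1)^2}.
$$

A "yes" multiplies this value by

$$
\Big(1+\frac1a\Big)\frac{n^2}{(n+2)^2}\approx1+\frac{1/\theta_i-4}{n}.
$$

When $\theta_i<1/4$, a "yes" therefore raises the value of the source, however large the sample. The DM has become less sure that the group is nearly unanimous.

With a correlated prior, each observation also changes the values of the other sources. Lemma 3 shows that these cross effects have relative size about $t^{-2}$, whereas the own effect is about $\xi_i/n_i$. Over the horizon that matters to the DM, the suitably magnified marginal values thus behave like independent random walks, each moving only when its source is visited. By (1), she collects the current value of the walk that she moves. This is a bandit problem, and its Gittins index gives Theorem 1.

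If the walks can only fall, two nearly tied leaders are visited one after the other. The order does not affect later beliefs, so the myopic order is best. This reasoning can break down only when three sources are nearly tied, which generically happens finitely often. That gives Theorem 2.

If a walk can rise, its source is chosen even when it trails slightly in myopic value. The walks stay close together, so such configurations recur with positive frequency. That gives Theorem 3.

### 4.2 How Special Is Normality?

We first take the setting of the conjecture, in which $X_i=\theta_i+\epsilon_i$. Let the noise have density $e^{-U_i}$. Substituting into Definition 2 and using $\mathbb E[U_i'U_i'']=\mathbb E U_i'''$ gives

$$
\xi_i=-\frac{2}{I_i}\big(U_i''(\epsilon_i)-\rho_iU_i'(\epsilon_i)\big),\qquad \rho_i=\frac{\mathbb E\,U_i'''}{\mathbb E\,U_i''}.
$$

Symmetric noise has $\rho_i=0$.

**Corollary 1 (Additive Noise).** *For generic $w$, optimal choices are almost surely myopic with frequency one if and only if $U_i''\ge\rho_iU_i'$ everywhere, for every $i$. They are eventually myopic if $\inf(U_i''-\rho_iU_i')>0$ for every $i$. For symmetric noise, these two conditions are log-concavity and strong log-concavity.*

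*Example (Heavy tails).* Student densities are not log-concave. One source with Student noise, with any number of degrees of freedom, makes the conjecture fail.[^1]

*Example (Almost normal noise).* Let $\epsilon\neq0$ be small. If every source has $U(x)=x^2/2+\epsilon\cos x+\text{const}$, the optimal strategy is eventually myopic. If one source has $U(x)=x^2/2+\epsilon\sin x+\text{const}$, it is not. In the second case $\rho\ne0$, $U''$ is bounded, and $U'$ is unbounded in both directions.

*Example (Gumbel noise).* For $U(x)=e^x-x$ we get $\xi\equiv-2$, as for the normal. So symmetry is not necessary for eventual myopia.

Next take a natural exponential family with mean $\theta_i$ and variance $\mathcal V(\theta_i)$. Then $\ell'=(x-\theta_i)/\mathcal V$ and $A=3\mathcal V'/\mathcal V^2$, so

$$
\xi_i=-2+\frac{\mathcal V'(\theta_i)}{\mathcal V(\theta_i)}(x-\theta_i).
$$

For binary signals this equals $1/p_i(x\mid\theta_i)-4$. For Poisson and exponential signals it is unbounded above.

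**Corollary 2 (Polls, Counts and Durations).** *Let $w$ be generic. With binary signals, almost surely, the optimal strategy is eventually myopic if and only if every $\theta_i$ lies in $(1/4,3/4)$. With at least one Poisson or exponential source, it is almost surely not eventually myopic.*

These departures from myopia do not affect the limiting shares $\lambda_i$. They concern period-by-period choices, as do the theorems of LMS.

[^1]: LMS define genericity through the matrix $C$ of signal coefficients, and our $w$ is the first row of $C^{-1}$. The null set in Theorem 3 does not depend on the prior, so the failure is generic in their sense too.

## 5 Extensions

With normal signals, LMS find that large blocks of observations make myopia optimal from the start. Suppose in our model that each visit delivers $B$ independent signals from the chosen source. (Their blocks may also mix sources, which we do not allow.)

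**Corollary 3 (Blocks).** *The conditions in Theorems 2 and 3 are the same for every $B$.*

*Proof.* A block is a single signal that satisfies Assumption 2. Its log-likelihood is a sum of $B$ terms, and both $I_i$ and $A_i$ are multiplied by $B$. Its shock is therefore the average of $B$ independent shocks, whose essential supremum is again $\bar\xi_i$. ∎

So when a shock can be positive, no block size of this kind restores myopia.

## 6 Related Literature

Exact results on allocating attention among many correlated sources have relied on normality. Besides LMS, Liang, Mu and Syrgkanis (2022) solve a continuous-time version under conditions on the prior, and Liang and Mu (2020) study redundant sources. Frazier, Powell and Dayanik (2008) prove that the one-step rule is optimal for choosing between two independent normal alternatives. In these models, posterior variances do not depend on signal realizations, so the premium studied here is absent. Theorem 2 covers many more signals than the eventual myopia theorem of LMS, but fewer payoff functions.

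Work on sequential design allows non-normal signals and establishes asymptotic efficiency. Woodroofe and Hardwick (1990), Rekab (1995), and Hardwick and Stout (1996) study Bayesian allocation among independent populations. Paninski (2005) and Kujala (2016) show that greedy information maximization is asymptotically efficient. Morikawa, Pervin and Kim (2026) show that a posterior-sampling rule attains the Neyman shares. Theorem 1(a) is in this tradition. Efficiency does not determine which source an exactly optimal strategy picks at a given history, which is the subject of our other results.

Our limiting problem is a bandit in the sense of Gittins (1979). Its solution, Lemma 5, is a discrete-time case of the fluctuation-theoretic indices of Kaspi and Mandelbaum (1995), together with a loss bound in the spirit of Glazebrook (1982). We claim no novelty for that lemma, and prove it by the prevailing-charge argument of Weber (1992). Lemma 2 is a posterior expansion of the type in Johnson (1970), carried out uniformly over unequal sample sizes. What is new is the reduction of the correlated problem to this bandit, the value shock, and the resulting classification.

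## 7 Conclusion

Correlation among sources fades in the long run, but the option value of a surprising signal need not. Whether optimal information acquisition becomes myopic depends on the sign of one statistic of the likelihood. When it does not, an explicit premium supplies the correction.

Some questions remain open. In the boundary case $\max_i\bar\xi_i=0$, which includes logistic noise, non-myopic choices have frequency zero, but we have not determined whether they are finite in number. Our proofs also do not cover kinked payoffs, non-geometric discounting, or blocks that mix sources.

## Appendix

### A.1 Preliminary Results

#### A.1.1 Conventions

Draw the state $\theta^*$ and then, for each source, an i.i.d. sequence $X_{i,1},X_{i,2},\dots$. The $s$-th visit to source $i$ reveals $X_{i,s}$. For a count vector $n$, let $\Pi_n$ be the posterior given the first $n_i$ terms of each sequence. Under any strategy, the belief at $h_t$ is $\Pi_{n(t)}$.

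Unless an argument is shown, $I_i,A_i,\xi_i,b_i,\lambda_i$ and $J_i=\mathbb E\,\ell_i'''$ are evaluated at $\theta^*$. We write $\mathbb E^*$ for the expectation over new signals under $\theta^*$. Assumption 2(b) permits differentiation under the integral. Thus $I_i$ and $A_i$ are $C^1$, and

$$
\mathbb E^*\ell'=0,\qquad \mathbb E^*\ell''=-I,\qquad \mathbb E^*[\ell'''+3\ell'\ell''+(\ell')^3]=0.\tag{2}
$$

Assumption 2(c) gives $I_i>0$.

Let $N=\min_in_i$. All estimates are for large $N$. Their constants may depend on the primitives and on the realization of $\theta^*$ and the sequences. They are uniform in $n$, in continuation strategies, in the moderate signals defined below, and in $w$ on compact sets. A term is *negligible* if it is $O(N^{-a})$ for every $a$. It is convenient to normalize marginal values as

$$
v_i=2m_i/\Phi''(\mu),
$$

where $\mu$ is the current mean of $\omega$. This leaves their ranking unchanged.

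Fix compact intervals with each $\theta_i^*$ in the interior, with envelopes $G_i$ and a common $\alpha$. A signal $x$ of source $i$ is *moderate* if $G_i(x)\le(\log N)^{2/\alpha}$. At states in these intervals, an immoderate signal has probability $O(e^{-(\log N)^2})$. Put $L=\lceil(\log N)^2\rceil$, so that $\delta^L$ is negligible.

#### A.1.2 The Local Problem

Let $\nu_n$ be $\Pi_n$ conditioned on the box

$$
B_n=\{\theta:|\theta_i-\theta_i^*|\le(\log n_i)^2/\sqrt{n_i}\text{ for all }i\}.
$$

The *local problem* is the DM's problem with prior $\nu_n$. It is only an analytical device, since it depends on $\theta^*$. Its rewards are bounded. At negligible cost, we may therefore ignore all periods after the first $L$, as well as the event that one of the first $L$ signals is immoderate. We do so without further comment.

**Lemma 1.** *Under any strategy, almost surely on $\{N(t)\to\infty\}$, the values of $m_i$, $v_i$, $Q_i$ and $\hat\theta$ at $h_t$ change negligibly when the belief is conditioned on $B_{n(t)}$ or on $B_{n(t-1)}$.*

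*Proof.* Let $E_{i,r}$ be the event that $r^{-1}\sum_{s\le r}\varphi_i(X_{i,s})$ differs from $\psi_i(\theta_i)$ by more than $(\log r)/\sqrt r$. Hoeffding's inequality bounds its probability by $\varepsilon_r=2e^{-c(\log r)^2}$. By Doob's maximal inequality, $\sup_t\mathbb P(E_{i,r}\mid h_t)>\sqrt{\varepsilon_r}$ has probability at most $\sqrt{\varepsilon_r}$. By Borel–Cantelli, almost surely neither of these events occurs for large $r$.

Take $r=n_i(t)$, so that the sample average is known at $h_t$. The posterior then puts negligible mass on $|\psi_i(\theta_i)-\psi_i(\theta_i^*)|>2(\log r)/\sqrt r$. Since $\psi_i'>0$, it puts negligible mass outside either box. The martingale $\mathbb E[|\theta|^4\mid h_t]$ is almost surely bounded. By Cauchy–Schwarz,

$$
\zeta=\mathbb E[(1+|\theta|^2)\mathbf 1\{\theta\notin\text{box}\}\mid h_t]
$$

is negligible. This proves the claim for $\hat\theta$.

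For any experiment $Y$, define its risk

$$
\mathbb E\,\Phi(\omega)-\mathbb E\,\Phi(\mathbb E[\omega\mid Y])=\min_{a(\cdot)}\mathbb E\big[\Phi(\omega)-\Phi(a(Y))-\Phi'(a(Y))(\omega-a(Y))\big].
$$

The loss in brackets lies between $0$ and $C(\omega-a(Y))^2$. Discarding the states outside the box shows that the true risk is at least the local risk minus $C\zeta$. Using the locally optimal rule $a(\cdot)$, which is bounded, shows that it is at most the local risk plus $C\zeta$.

These bounds are uniform in $Y$, so they apply to the history generated by any continuation strategy. By (1), $m_i$ and the value of every strategy are averages of differences of risks. The remaining claims follow. ∎

In particular, the source chosen by an optimal strategy is within a negligible amount of optimal in the local problem.

#### A.1.3 Posterior Cumulants

A belief is *nearby* if it is obtained from $\nu_n$ by multiplying the density by at most $L$ factors $e^{s\ell_i(x,\theta_i)}$, with $s\in[0,1]$ and $x$ moderate, and renormalizing. A function is *of type $k$* if it depends only on $\theta_k$ and its first three derivatives are $\tilde O(1)$ on $B_n$. Let $\kappa$ denote the third joint cumulant, and let $\sigma_k^2=1/(n_kI_k)$.

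**Lemma 2.** *Almost surely, the following hold uniformly over nearby beliefs. If $f,g,h$ all have type $k$, then, with derivatives evaluated at $\theta_k^*$,*

$$
\operatorname{Cov}(f,g)=\sigma_k^2f'g'+\tilde O(N^{-3/2}),
$$

$$
\kappa(f,g,h)=\sigma_k^4\Big(f''g'h'+f'g''h'+f'g'h''+\frac{J_k}{I_k}f'g'h'\Big)+\tilde O(N^{-5/2}).
$$

*If $f,g$ have different types, then $\operatorname{Cov}(f,g)=\tilde O(N^{-2})$. If the types of $f,g,h$ are not all equal, then $\kappa(f,g,h)=\tilde O(N^{-3})$.*

*Proof.* Put $u=\theta-\theta^*$, which is $\tilde O(N^{-1/2})$ on the box. There, $\log\pi$ equals an additively separable quadratic, plus $\sum_{j<k}c_{jk}u_ju_k$, plus $\tilde O(N^{-3/2})$. Dropping the last two terms from a nearby belief $\nu$ gives a product measure $\nu^0$.

*Step 1: the product measure.* Let $\Lambda$ be the log-density of the $k$-th factor, and write $r=n_k$. It equals $\sum_{s\le r}\ell_k(X_{k,s},\cdot)$ plus a function whose first four derivatives are $\tilde O(1)$. By the law of the iterated logarithm, the three quantities

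$$
\Lambda'(\theta_k^*),\qquad \Lambda''(\theta^*_k)+rI_k,\qquad \Lambda'''(\theta^*_k)-rJ_k
$$

are $O(\sqrt{r\log\log r})$. By the strong law, $\sup|\Lambda''''|=O(r)$.

Set $\tilde\sigma=(-\Lambda''(\theta_k^*))^{-1/2}$, $a=\tilde\sigma\Lambda'(\theta_k^*)$, $\gamma=\tilde\sigma^3\Lambda'''(\theta_k^*)$ and $Z=u_k/\tilde\sigma-a$. The log-density of $Z$ is

$$
\text{const}-Z^2/2+\gamma(Z+a)^3/6+\tilde O(N^{-1}).
$$

Its range contains $[-c(\log r)^2,c(\log r)^2]$, outside which normal tails are negligible. So on its range, $Z$ has the standard normal density times

$$
1+c_1Z+c_2(Z^2-1)+\tfrac\gamma6(Z^3-3Z)+\tilde O(N^{-1}),\qquad c_1,c_2,\gamma=\tilde O(N^{-1/2}).
$$

Its variance is $1+\tilde O(N^{-1/2})$, its third central moment is $\gamma+\tilde O(N^{-1})$, and its fourth central moment is $3+\tilde O(N^{-1/2})$. Hence $d_k=\theta_k-\mathbb E^0\theta_k$ satisfies

$$
\mathbb E^0d_k^2=\sigma_k^2+\tilde O(N^{-3/2}),\quad \mathbb E^0d_k^3=\sigma_k^4J_k/I_k+\tilde O(N^{-5/2}),\quad \mathbb E^0d_k^4=3\sigma_k^4+\tilde O(N^{-5/2}).
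$$

Expand $f-\mathbb E^0f=f'd_k+\frac12f''(d_k^2-\mathbb E^0d_k^2)+\tilde O(N^{-3/2})$, with derivatives taken at the mean, and likewise $g$ and $h$. Multiplying out, and then moving the derivatives to $\theta_k^*$, gives the two displayed formulas under $\nu^0$. Cumulants of mixed type vanish under $\nu^0$.

*Step 2: correlation.* We have $d\nu/d\nu^0=1+R+\tilde O(N^{-3/2})$, where

$$
R=\sum_{j<k}c_{jk}(u_ju_k-\mathbb E^0u_ju_k)=\tilde O(N^{-1}).
$$

Center $f,g,h$ under $\nu^0$, so that each is $\tilde O(N^{-1/2})$ on the box. Passing from $\nu^0$ to $\nu$ changes covariances by $\tilde O(N^{-2})$. It changes $\kappa(f,g,h)$ by $\mathcal T(R)+\tilde O(N^{-3})$, where

$$
\mathcal T(R)=\mathbb E^0[fghR]-\mathbb E^0[fR]\,\mathbb E^0[gh]-\mathbb E^0[gR]\,\mathbb E^0[fh]-\mathbb E^0[hR]\,\mathbb E^0[fg].
$$

This is always $\tilde O(N^{-5/2})$, which settles the case of equal types.

Suppose the types are mixed. The function $R$ is a combination, with bounded coefficients, of terms $d_j$ and terms $d_jd_k$ with $j\ne k$. Now $\mathcal T(d_j)$ is the fourth cumulant of $f,g,h,d_j$. It vanishes because these variables split into independent groups.

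In $\mathcal T(d_jd_k)$, the last three terms vanish by independence. The first term factors by type, and is zero if some type occurs exactly once. Otherwise its five factors split into a pair and a triple, and Step 1 bounds it by $\tilde O(N^{-1})\tilde O(N^{-2})$. ∎

#### A.1.4 Own Effects and Cross Effects

**Lemma 3.** *Almost surely, the following hold uniformly over nearby beliefs $\nu$.*

*(a) $v_k(\nu)=w_k^2/(I_kn_k^2)+\tilde O(N^{-5/2})$, and the gradient of the error in $w$ obeys the same bound.*

*(b) Let $\nu'$ be a nearby belief obtained from $\nu$ by observing a moderate signal $x$ of source $i$. Then $\mu(\nu')-\mu(\nu)=\tilde O(N^{-1})$, and*

$$
v_k(\nu')-v_k(\nu)=\begin{cases}\dfrac{w_k^2}{I_kn_k^3}\,\xi_k(x)+\tilde O(N^{-7/2}),&i=k,\\[2mm] \tilde O(N^{-4}),&i\ne k.\end{cases}
$$

*Proof.* For a signal $y$ of source $k$, put

$$
q=\frac{p_k(y\mid\theta_k)}{p_k(y\mid\theta_k^*)},\qquad D=\mathbb E_\nu q,\qquad \Gamma=\operatorname{Cov}_\nu(\omega,q),\qquad \Delta=\Gamma/D.
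$$

The predictive density of $y$ is $D\,p_k(y\mid\theta_k^*)$. Observing $y$ moves $\mu$ by $\Delta$, which has predictive mean zero. Taylor's formula gives

$$
v_k=\mathbb E^*\big[\Gamma^2/D+D\Delta^3H(\mu,\Delta)\big],\qquad H(\mu,\Delta)=\frac{\int_0^1(1-s)^2\Phi'''(\mu+s\Delta)\,ds}{\Phi''(\mu)}.\tag{3}
$$

Both $\mu$ and $\Delta$ are linear in $w$ with bounded coefficients. So immoderate $y$ contribute negligibly to (3) and to its gradient in $w$, and we drop them.

For moderate $y$, the function $q$ has type $k$, with $q'=\ell_k'(y)$ and $q''=\ell_k''(y)+\ell_k'(y)^2$ at $\theta^*$. Also $D=1+\tilde O(N^{-1/2})$. Lemma 2 gives

$$
\operatorname{Cov}(\theta_j,q)=\mathbf 1\{j=k\}\,\sigma_k^2q'+\tilde O(N^{-3/2}).
$$

Substituting into (3) and using $\mathbb E^*(q')^2=I_k$ proves (a).

For (b), put $f=\ell_i(x,\cdot)$ and interpolate through the nearby beliefs $\nu_s\propto e^{sf}\nu$, $s\in[0,1]$. With dots denoting derivatives in $s$, Lemma 2 gives

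$$
\dot\mu=\operatorname{Cov}(\omega,f)=\tilde O(N^{-1}),\qquad \dot D=\operatorname{Cov}(q,f)=\tilde O(N^{-1}),\qquad \dot\Gamma=\kappa(\omega,q,f)=\tilde O(N^{-2}).
$$

Thus $\Delta=\tilde O(N^{-1})$ and $\dot\Delta=\tilde O(N^{-2})$, so the cubic term in (3) has derivative $\tilde O(N^{-4})$.

The first term has derivative $2\Gamma\dot\Gamma/D-\Gamma^2\dot D/D^2$. If $i\ne k$, then $\dot\Gamma=\tilde O(N^{-3})$ and $\dot D=\tilde O(N^{-2})$, so this derivative is $\tilde O(N^{-4})$. If $i=k$, it equals

$$
w_k^2\sigma_k^6\Big[2(q')^2f''+\Big(2q'q''+\frac{2J_k}{I_k}(q')^2-(q')^3\Big)f'\Big]+\tilde O(N^{-7/2}).
$$

The expectation of the bracket over $y$ is

$$
2I_kf''+\mathbb E^*[2\ell_k'''+2\ell_k'\ell_k''+(\ell_k')^3]\,f'.
$$

By (2), this equals $2I_kf''+A_kf'=I_k^2\xi_k(x)$. Integrating over $s$ proves (b). ∎

#### A.1.5 Ties Are Rare

Let $s_k(n)$ be random numbers that do not depend on $w$, and put $F_k(n)=\log v_k(\nu_n)+s_k(n)$. Fix rational numbers $R>1$ and $\varepsilon\in(0,1/K)$. Call a vector $n$ with $\sum_in_i=t$ *balanced* if $N\ge t/R$ and all the $F_k(n)$ lie within $t^{-1+\varepsilon}$ of one another.

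**Lemma 4.** *For generic $w$, almost surely, for all such $R$ and $\varepsilon$:*

*(a) only finitely many balanced $n$ have two of the $F_k(n)$ within $t^{-3}$, or three of them within $t^{-2+\varepsilon}$;*

*(b) only $O(T^{1/2+K\varepsilon})$ balanced $n$ with $t\le T$ have two of them within $t^{-3/2+\varepsilon}$.*

*Proof.* Fix a realization for which Lemma 3 holds, and a compact box $W$ of weights that avoids the coordinate hyperplanes. Use coordinates $x_k=\log|w_k|$. When $N\ge t/R$, Lemma 3(a) gives

$$
\partial F_k/\partial x_l=2\cdot\mathbf 1\{k=l\}+o(1)
$$

uniformly on $W$. So for large $t$ and fixed $x_j$, the map $(x_k)_{k\ne j}\mapsto(F_k-F_j)_{k\ne j}$ does not decrease distances on its convex domain. Consequently, the set of $w\in W$ with $|F_k-F_j|\le\chi_k$ for all $k\ne j$ has measure at most $C\prod_{k\ne j}\chi_k$.

There are $O(t^{K-1})$ vectors $n$ with total $t$. Integrated over $W$, the number of balanced ones with two values within $\chi$ is therefore $O(t^{1+(K-2)\varepsilon}\chi)$. For three values within $\chi$, it is $O(t^{2+(K-3)\varepsilon}\chi^2)$.

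With the tolerances in (a), both bounds are summable in $t$. With the tolerance in (b), the first bound is summable after division by $t^{1/2+K\varepsilon}$. So (a) and (b) hold for almost every $w\in W$. Countably many boxes cover all admissible weights, and Fubini's theorem exchanges the quantifiers over weights and realizations. ∎

### A.2 A Bandit with Random-Walk Rewards

Consider $K$ independent arms. On its $(r+1)$-th pull, arm $k$ pays $z_k+S_{k,r}$, where $S_k$ is a random walk from zero with integrable increments. Let $Q_i^\circ$ be the best expected discounted reward among strategies that start with arm $i$. Put $\beta_k=\sum_{r\ge1}\delta^r\,\mathbb E[S_{k,r}^+]/r$.

**Lemma 5.** *For every $i$,*

$$
\max_kQ_k^\circ-Q_i^\circ\ge(1-\delta)\big[\max_k(z_k+\beta_k)-(z_i+\beta_i)\big].
$$

*Proof.* Let $W_{k,r}=S_{k,r}-\min_{l\le r}S_{k,l}$ be the walk reflected at zero. Let $g_k(x)=\mathbb E\sum_r\delta^r(W_{k,r}-\beta_k)$ when the reflected walk starts instead from $x\ge0$.

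From zero, $W_{k,r}$ has the law of $\max_{0\le l\le r}S_{k,l}$. The formula of Kac (1954) states that this maximum has mean $\sum_{l=1}^r\mathbb E[S_{k,l}^+]/l$. Hence $g_k(0)=0$. Since $g_k$ is nondecreasing, $0\le g_k(x)\le x/(1-\delta)$.

Under any strategy, let $W_k(t)$ be the current reflected value of arm $k$, and put $P_t=\sum_kg_k(W_k(t))$. The one-step recursion for $g_{i_t}$ gives

$$
\mathbb E_t[P_t-\delta P_{t+1}]=W_{i_t}(t)-\beta_{i_t}+(1-\delta)\sum_{k\ne i_t}g_k(W_k(t)).
$$

Multiply by $\delta^t$ and sum, using $P_0=0$. This shows that $\mathbb E\sum_t\delta^t(W_{i_t}(t)-\beta_{i_t})\le0$, with equality if the strategy never leaves an arm whose reflected value is positive.

Define the *charge* for the $(r+1)$-th pull of arm $k$ as $z_k+\beta_k+\min_{l\le r}S_{k,l}$. Reward minus charge is $W_{k,r}-\beta_k$. So expected discounted rewards never exceed expected discounted charges.

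Consider the strategy that always pulls an arm of highest charge, staying put when there is a tie. It attains equality. Because the charges of each arm are nonincreasing, it also maximizes every partial sum of charges along every path.

The discounted total of charges is $(1-\delta)\sum_t\delta^t\cdot(\text{partial sum through }t)$. A strategy that starts with $i$ falls short at $t=0$ by the bracket in the lemma, and never does better afterwards. ∎

### A.3 Asymptotic Characterization of the Optimal Strategy

Fix an optimal strategy from here on.

**Lemma 6.** *Almost surely, every source is visited infinitely often.*

*Proof.* Let $V=\max_iQ_i$ and $\mu_\infty=\mathbb E[\omega\mid h_\infty]$. By (1) and $L^2$ martingale convergence,

$$
\mathbb E\,V(h_t)\le\mathbb E\,\Phi(\mu_\infty)-\mathbb E\,\Phi(\mu_t)\to0.
$$

Let $Y^r$ be an auxiliary sample of $r$ new signals from each source. The DM could spend the next $rK$ periods collecting such a sample, so

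$$
\mathbb E\,V(h_t)\ge\delta^{rK}\big(\mathbb E\,\Phi(\mathbb E[\omega\mid h_t,Y^r])-\mathbb E\,\Phi(\mu_t)\big).
$$

Let $t\to\infty$ and then $r\to\infty$. Since $Y^\infty$ reveals $\theta$, we get $\mathbb E\,\Phi(\omega)=\mathbb E\,\Phi(\mu_\infty)$. Strict convexity then gives $\omega=\mu_\infty$ almost surely.

Now let $\mathcal G$ be generated by $\theta_{-i}$, the signal sequences of the other sources, and the first $r$ signals of source $i$. The event that $i$ is visited exactly $r$ times is in $\mathcal G$, and on it $\mathcal G$ determines the whole history. On this event, $\mathcal G$ therefore determines $\omega$, and hence $\theta_i$ because $w_i\ne0$. But $\theta_i$ has a density given $\mathcal G$. So the event is null. ∎

Let $\bar c=(\sum_j|w_j|/\sqrt{I_j})^2$, so that $w_k^2/I_k=\bar c\lambda_k^2$. Let $\bar v(t)$ be the average of the $v_k(h_t)$, and let $x_t$ be the signal seen in period $t$. Define

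$$
z_k(t)=\frac{t^3}{\bar c}\big(v_k(h_t)-\bar v(t)\big),\qquad \eta_t=\frac{\xi_{i_t}(x_t)}{\lambda_{i_t}}.
$$

**Lemma 7.** *Almost surely, $n_k(t)=\lambda_kt+\tilde O(t^{1/2})$, both $z(t)$ and $\eta_t$ are $\tilde O(1)$, and*

$$
z_k(t+1)=z_k(t)+\eta_t\big(\mathbf 1\{k=i_t\}-1/K\big)+\tilde O(t^{-1/2}).\tag{4}
$$

*Proof. Step 1: shares.* By Lemma 3, each $m_k$ moves by $\tilde O(N^{-3})$ during the first $L$ periods of the local problem. Hence

$$
Q_i=m_i+\frac{\delta}{1-\delta}\max_km_k+\tilde O(N^{-3}).
$$

With Lemmas 1 and 6, this gives

$$
v_{i_t}(h_t)\ge\max_kv_k(h_t)-\tilde O(N^{-3}).\tag{5}
$$

Put $r_k=n_k/\lambda_k$. Lemma 3(a) says that $v_k=\bar c/r_k^2+\tilde O(N^{-5/2})$. So (5) implies $r_{i_t}\le\min_kr_k+\tilde O(N^{1/2})$.

Apply this at the most recent visit to each source. As $N$ and $\min_kr_k$ never decrease, all the $r_k(t)$ lie within $\tilde O(N^{1/2})$ of one another. Since $\sum_k\lambda_kr_k=t$, the claim on shares follows.

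*Step 2: recursion.* By Borel–Cantelli, $G_i(X_{i,s})\le(\frac12\log s)^{2/\alpha}$ for all large $s$. So every late signal on the path is moderate, and $\eta_t=\tilde O(1)$. Lemmas 1 and 3(b) give

$$
v_k(h_{t+1})-v_k(h_t)=\bar c\,t^{-3}\eta_t\mathbf 1\{k=i_t\}+\tilde O(t^{-7/2}).
$$

Lemma 3(a) gives $z(t)=\tilde O(t^{1/2})$, so replacing $t^3$ by $(t+1)^3$ changes $z$ by $\tilde O(t^{-1/2})$. This proves (4).

*Step 3: gaps.* We first show that any sum of consecutive terms among $\xi_j(X_{j,1}),\dots,\xi_j(X_{j,t})$ is at most $\tilde O(1)$. Truncate the terms at $M=C(\log t)^{2/\alpha}$. Outside an event whose probability is summable in $t$, this changes none of them. The truncated terms have mean at most $-1$.

By Hoeffding's inequality, a block longer than $8M^2\log t$ has a positive sum with probability at most $t^{-4}$. There are at most $t^2$ blocks, so Borel–Cantelli applies. Shorter blocks have sums $\tilde O(1)$.

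Now fix $j\ne k$, and let $t_0<t$ be the most recent visit to $k$. Step 1 gives $t-t_0=\tilde O(t^{1/2})$, and (5) gives $z_j(t_0)-z_k(t_0)\le\tilde O(1)$. Sum (4) from $t_0$ to $t-1$. The difference $z_j-z_k$ changes by $-\eta_{t_0}$, plus $1/\lambda_j$ times a sum of consecutive shocks of source $j$, plus $\tilde O(1)$. Hence $z_j(t)-z_k(t)\le\tilde O(1)$. As $\sum_kz_k=0$, we obtain $z(t)=\tilde O(1)$. ∎

### A.4 Proof of Theorem 1 (Long-Run Index Rule)

Part (a) is contained in Lemma 7.

For (b), take the local problem at a late period $t$, and any strategy in it. Index its steps by $s<L$, with sources $j_s$ and posterior means $\tilde\mu_s$. Let $S_k(s)$ be the sum of $\xi_k/\lambda_k$ over the new signals of source $k$ seen before step $s$. By Lemmas 3 and 7, the reward at step $s$ is

$$
\tfrac12\Phi''(\tilde\mu_s)\Big(\bar v(t)+\bar c\,t^{-3}\big[z_{j_s}(t)+S_{j_s}(s)+\tilde O(t^{-1/2})\big]\Big).
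$$

The martingale $\tilde\mu_s$ moves by $\tilde O(t^{-1})$ in these steps, so $\mathbb E\,\Phi''(\tilde\mu_s)=\Phi''(\tilde\mu_0)+\tilde O(t^{-2})$. The term containing $\bar v(t)$ is therefore independent of the strategy in expectation, up to $\tilde O(t^{-4})$. In the other term the bracket is $\tilde O(1)$, so we may replace $\Phi''(\tilde\mu_s)$ by $\Phi''(\tilde\mu_0)$ at a cost of $\tilde O(t^{-4})$.

Signal laws are locally Lipschitz in the state in total variation, because $\mathbb E|\ell_k'|$ is locally bounded. Hence the predictive law of the next $L$ signals of every source is within $\tilde O(t^{-1/2})$ of their law under $\theta^*$. Under $\theta^*$, the processes $S_k$ are independent random walks that move only when visited. Immoderate signals and steps beyond $L$ contribute negligibly to that problem too. We conclude that

$$
Q_i=\text{(a term common to all }i)+\frac{\bar c\,\Phi''(\tilde\mu_0)}{2t^3}\big[Q_i^\circ+\tilde O(t^{-1/2})\big].
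$$

Here $Q^\circ$ refers to the bandit of Lemma 5 with starting values $z_k(t)$ and $\beta_k=b_k/\lambda_k$. Lemmas 1 and 5 now give

$$
z_{i_t}(t)+\beta_{i_t}\ge\max_k\big(z_k(t)+\beta_k\big)-\tilde O(t^{-1/2}).\tag{6}
$$

On a compact interval, $\theta_k\mapsto\mathbb E_{\theta_k}[S_r^+]$ has Lipschitz constant $O(r^2)$, since both the shocks and the signal laws vary in a Lipschitz way. So $b_k(\cdot)$ is locally Lipschitz, and $b_k(\hat\theta_k)=b_k+\tilde O(t^{-1/2})$. Using $\bar v(t)=\bar c\,t^{-2}(1+\tilde O(t^{-1/2}))$, we get

$$
\log\mathcal I_k(h_t)=\text{(a term common to all }k)+\frac{z_k(t)+\beta_k}{t}+\tilde O(t^{-3/2}).\tag{7}
$$

Together, (6) and (7) prove (b).

For (c), apply Lemma 4 with $s_k(n)=\log(1+b_k(\hat\theta_k)/n_k)$, where $\hat\theta$ is the mean of $\Pi_n$. These numbers do not depend on $w$. By (7) and Lemmas 1 and 7, $n(t)$ is balanced for large $t$ and suitable $R$. If $i_t$ does not maximize the index, part (b) puts two of the $F_k(n(t))$ within $t^{-3/2+\varepsilon}$. Lemma 4(b) bounds the number of such periods, and $\varepsilon$ is arbitrary.

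If all $b_k$ vanish at $\theta^*$, the same argument with $s_k=0$ bounds the number of non-myopic choices. ∎

### A.5 Proof of Theorem 2 (Generic Eventual Myopia)

Suppose every $\xi_k$ is almost surely at most $-\gamma<0$ under $\theta^*$. Since the densities are positive, the same bound holds under every predictive law. By Lemma 3(b), in the local problem at a late period $t$, a moderate signal lowers its own source's $v_k$ by at least $ct^{-3}$. It changes the other values by $\tilde O(t^{-4})$.

**Claim.** *In the local problem, at the initial belief or after one moderate signal, every source $j$ satisfies*

$$
\max_km_k-m_j\le\frac{\max_kQ_k-Q_j}{1-\delta}+\tilde O(t^{-4}).\tag{8}
$$

*Proof.* Let $i\ne j$ be a myopic choice, and let $\mathcal S$ be optimal among strategies that begin with $j$. Let $\tau\in\{1,2,\dots,\infty\}$ be the number of signals that $\mathcal S$ collects before first choosing $i$.

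Define $\mathcal S'$ as follows. It observes $i$ first and sets the signal aside. It then imitates $\mathcal S$ with a delay of one period, and uses the stored signal when $\mathcal S$ calls for $i$.

Let $g_s$ be the history of $\mathcal S$ after $s$ signals, and let $j_s$ be its next choice. If $s<\tau$, then after $s+1$ signals $\mathcal S'$ holds $g_s$ and one signal of $i$, whereas $\mathcal S$ holds $g_s$ and one signal of $j_s$. If $s\ge\tau$, they hold the same signals. By the left side of (1), the value of $\mathcal S'$ exceeds that of $\mathcal S$ by

$$
(1-\delta)\sum_{s\ge0}\delta^s\,\mathbb E\big[\mathbf 1\{s<\tau\}\big(m_i(g_s)-m_{j_s}(g_s)\big)\big].
$$

This is at most $\max_kQ_k-Q_j$. The term with $s=0$ is $m_i-m_j$.

For $s<\tau$ within the first $L$ steps, $v_i$ has fallen by at most $\tilde O(t^{-4})$, and no other value has risen by more than $\tilde O(t^{-4})$. Since $i$ was initially best, the remaining terms sum to at least $-\tilde O(t^{-4})$. ∎

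Apply Lemma 4(a) with $s_k=0$. The vector $n(t)$ is balanced for large $t$, so the local values $v_k$ differ pairwise by at least $ct^{-5}$. By Lemma 1, they are ranked in the same way as the true values.

Suppose that the chosen source $j$ differs from the myopic source $i$. In the local problem, $\max_kQ_k-Q_j$ is negligible, so (8) gives $v_i-v_j=\tilde O(t^{-4})$. Lemma 4(a) excludes a three-way tie, so every other source $k$ has $v_i-v_k\ge ct^{-4+\varepsilon}$.

After a moderate signal from $j$, source $i$ therefore leads *all* other sources by at least $c't^{-4+\varepsilon}$. By (8), it is then the only optimal choice. Hence $Q_j$ is within a negligible amount of the value of the plan "$j$, then $i$, then continue optimally."

The plan "$i$, then $j$, then continue optimally" yields the same distribution of beliefs after two signals. By (1), it is better by exactly $(1-\delta)(m_i-m_j)\ge ct^{-5}$. This contradicts the negligibility of $\max_kQ_k-Q_j$. So every sufficiently late choice is myopic. ∎

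### A.6 Proof of Theorem 3 (Perpetual Non-Myopia)

Let $-d_k$ be the lower median of $\xi_k$ conditional on $\xi_k\le-2$. It is a negative point in the support of $\xi_k$, and it is a measurable function of $\theta_k^*$. Put $a_k=d_k/\lambda_k$, and recall that $\beta_k=b_k/\lambda_k$.

Fix $\theta^*$ at which some $b_k$ is positive. Each ratio $\lambda_i/\lambda_j$ is a constant times $|w_i/w_j|$. So for almost every $w$, there are sources $i,j$ such that

$$
\Delta:=\beta_i-\beta_j>0\qquad\text{and}\qquad a_i/a_j\text{ is irrational}.
$$

By Fubini's theorem, for generic $w$ this holds at almost every such $\theta^*$. The exceptional set of weights does not involve the prior, which is equivalent to Lebesgue measure.

We now condition on $\theta^*$. We use the martingale strong law in the following form: averages of martingale differences $D_t$ tend to zero almost surely on the event $\sum_t\mathbb E_t[D_t^2]/t^2<\infty$ (Hall and Heyde, 1980, Theorem 2.18). Here $\mathbb E_t$ conditions on $\theta^*$ and $h_t$.

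*Step 1: the gaps are bounded at least half the time.* By Lemma 7 and $\sum_kz_k=0$,

$$
|z(t+1)|^2-|z(t)|^2\le2\eta_tz_{i_t}(t)+\eta_t^2+o(1).
$$

We have $\mathbb E_t\eta_t=-2/\lambda_{i_t}$. By (6), the conditional mean of $2\eta_tz_{i_t}(t)+\eta_t^2$ is eventually at most $-4\max_kz_k(t)+C$, where $C$ depends only on $\theta^*$ and the primitives. Its conditional variance is $\tilde O(1)$.

Summing over $t$ and applying the strong law gives

$$
\limsup_{T\to\infty}\frac1T\sum_{t<T}\max_kz_k(t)\le C/4.
$$

Since $|z|\le K^{3/2}\max_kz_k$, there is a constant $R$ such that the periods with $|z(t)|\le R$ have lower density at least $1/2$.

*Step 2: a non-myopic choice can follow any bounded configuration.* Put $y_k=z_k+\beta_k$. By irrationality, the set $\{ra_i-la_j:r,l\in\mathbb Z_{\ge0}\}$ is dense in $\mathbb R$. By compactness, there is $M_0$ such that, whenever $|z(t)|\le R$, some $r,l\le M_0$ satisfy

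$$
\Delta/3<\big(y_i(t)-ra_i\big)-\big(y_j(t)-la_j\big)<2\Delta/3.\tag{9}
$$

For an integer $M$ chosen below, let $E_t$ be the event that $|\eta_s+a_{i_s}|\le\Delta/(8M)$ for all $t\le s<t+M$. Its conditional probability is at least a constant $p>0$, because $-a_k$ lies in the support of $\xi_k/\lambda_k$ for every $k$.

Suppose that $t$ is large, that $|z(t)|\le R$, and that $E_t$ occurs. For $s$ in this window, define the levels

$$
Y_k(s)=y_k(t)-a_k\cdot\#\{\text{visits to }k\text{ in }[t,s)\}.
$$

By (4), differences between levels match differences between the $y_k(s)$ to within $\Delta/8+o(1)$. By (6), the chosen source always has a level within $\Delta/4$ of the highest.

As long as $i$ has been visited at most $r$ times in the window, its level is at least $y_i(t)-M_0a_i$. This allows only boundedly many visits to each other source, with a bound that does not depend on $M$. We can therefore fix $M$ so large that the $(r+1)$-th visit to $i$ occurs in the window, say in period $s$.

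By the first inequality in (9), source $j$ cannot have been chosen at level $y_j(t)-la_j$ before period $s$. So $Y_j(s)\ge y_j(t)-la_j$. The second inequality then gives

$$
y_i(s)-y_j(s)<2\Delta/3+\Delta/4<\beta_i-\beta_j.
$$

That is, $z_i(s)<z_j(s)$, and the choice of $i$ in period $s$ is non-myopic.

*Step 3: counting.* Apply the strong law to $\mathbf 1\{|z(t)|\le R\}(\mathbf 1_{E_t}-\mathbb E_t\mathbf 1_{E_t})$ along each residue class modulo $M$. With Step 1, this shows that the periods in which $|z(t)|\le R$ and $E_t$ occurs have lower density at least $p/2$.

Each late period of this kind is followed within $M$ periods by a non-myopic choice, and each such choice is counted at most $M$ times. Non-myopic choices therefore have lower density at least $p/(2M)>0$. ∎

## References

Frazier, P. I., W. B. Powell and S. Dayanik (2008). A knowledge-gradient policy for sequential information collection. *SIAM Journal on Control and Optimization* 47.

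Gittins, J. C. (1979). Bandit processes and dynamic allocation indices. *Journal of the Royal Statistical Society B* 41.

Glazebrook, K. D. (1982). On the evaluation of suboptimal strategies for families of alternative bandit processes. *Journal of Applied Probability* 19.

Hall, P. and C. C. Heyde (1980). *Martingale Limit Theory and Its Application*. Academic Press.

Hardwick, J. P. and Q. F. Stout (1996). Optimal allocation for estimating the mean of a bivariate polynomial. *Sequential Analysis* 15.

Johnson, R. A. (1970). Asymptotic expansions associated with posterior distributions. *Annals of Mathematical Statistics* 41.

Kac, M. (1954). Toeplitz matrices, translation kernels and a related problem in probability theory. *Duke Mathematical Journal* 21.

Kaspi, H. and A. Mandelbaum (1995). Lévy bandits: Multi-armed bandits driven by Lévy processes. *Annals of Applied Probability* 5.

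Kujala, J. V. (2016). Asymptotic optimality of myopic information-based strategies for Bayesian adaptive estimation. *Bernoulli* 22.

Liang, A. and X. Mu (2020). Complementary information and learning traps. *Quarterly Journal of Economics* 135.

Liang, A., X. Mu and V. Syrgkanis (2018). Optimal and myopic information acquisition. arXiv:1703.06367.

Liang, A., X. Mu and V. Syrgkanis (2022). Dynamically aggregating diverse information. *Econometrica* 90.

Morikawa, K., M. M. Pervin and J. K. Kim (2026). TS-Neyman: Posterior sampling for adaptive stratified estimation. arXiv:2606.08418.

Paninski, L. (2005). Asymptotic theory of information-theoretic experimental design. *Neural Computation* 17.

Rekab, K. (1995). Asymptotic optimality of sequential designs for estimation. *International Journal of Mathematics and Mathematical Sciences* 18.

Weber, R. (1992). On the Gittins index for multiarmed bandits. *Annals of Applied Probability* 2.

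Woodroofe, M. and J. Hardwick (1990). Sequential allocation for an estimation problem with ethical costs. *Annals of Statistics* 18.
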